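\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,url}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\Env}{\mathrm{Env}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\CCat}{\C\textnormal{-Cat}}
\newcommand{\GCat}{\textnormal{Gray-Cat}}
\newcommand{\ext}[2]{#1\langle #2\rangle}
\newcommand{\ox}{\otimes}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{AxiomMC}{Axiom MC}
\newtheorem*{AxiomR}{Axiom R}

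\begin{document}
\title{Skew structures, $\infty$-categories and semi-strict 4-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bourke characterised the monoidal skew closed model categories whose homotopy category is monoidal. We show that, under the same hypotheses, the underlying $\infty$-category is monoidal. Under further conditions, chiefly a pushout-product axiom, categories strictly enriched in the skew structure model all enriched $\infty$-categories. We apply this to Gray-categories and prove that the left-sharp 4-categories of Bourke and Lobbia, and even the 4-teisi of Crans, have the same homotopy theory as weak 4-categories.
\end{abstract}
\maketitle

\section{Introduction}

A good monoidal model category $\C$ does more than make its homotopy category monoidal. It presents a monoidal $\infty$-category $\C_\infty$, and every category weakly enriched in $\C_\infty$ can be replaced by one strictly enriched in $\C$. The precise statement, due to Haugseng \cite{HaugsengRect}, is an equivalence of $\infty$-categories
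\begin{equation}\label{eq:intro1}
\CCat[\W^{-1}]\simeq \Cat_\infty^{\C_\infty}.
\end{equation}
For 2-categories with the Gray tensor product this is a homotopical form of the coherence theorem for tricategories \cite{GPS}. The argument cannot be repeated one dimension higher, because Gray-categories have no suitable monoidal biclosed structure \cite{BourkeGurski}.

With this obstruction in view, Bourke \cite{Bourke} considered model categories carrying only a \emph{skew} monoidal structure, closed on one side. His homotopical Eilenberg--Kelly theorem says exactly when such a structure makes $Ho(\C)$ monoidal. For algebras over pseudo-commutative 2-monads one also obtains monoidal bicategories \cite{Bourke}, and braided ones \cite{BLbraided}. Recently Bourke and Lobbia \cite{BLo1,BLo2,BLo3} constructed skew structures on Gray-categories and proved that the \emph{left-sharp} one makes the homotopy category symmetric monoidal closed. By enrichment they obtain a hierarchy of semi-strict 4-categories, whose strictest members are
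\[
\text{4-teisi}\ \subset\ \text{sharp 4-categories}\ \subset\ \text{left-sharp 4-categories}.
\]
The first of these is the notion proposed by Crans \cite{Crans}. A result about $Ho(\C)$ does not tell us whether any of them captures all weak 4-categories.

We lift Bourke's theorem from $Ho(\C)$ to $\C_\infty$, and then prove \eqref{eq:intro1} for skew structures. Our application is that each of the three classes above gives an equivalence
\begin{equation}\label{eq:intro2}
\{\text{semi-strict 4-categories}\}[\W^{-1}]\simeq \Cat_4 .
\end{equation}
Here $\Cat_4$ is the $\infty$-category of weak 4-categories defined by iterated weak enrichment \cite{GH}. We make no comparison with algebraic definitions of tetracategory.

The proofs of rectification in \cite[\S 4.1.8]{HA} and \cite{HaugsengRect} use that the tensor product preserves colimits in both variables, which fails in the skew setting. We instead study a monoid through its modules. This is Kelly's method for constructing colimits of monoids \cite{Kelly}, and we carry it out in $\C$ and $\C_\infty$ in parallel.

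The paper is arranged as follows. Section 2 recalls the multicategory attached to a skew monoidal category by Bourke and Lack, and describes its monoidal envelope. Section 3 localises the envelope and proves the $\infty$-categorical Eilenberg--Kelly theorem, Theorem~\ref{thm:EK}. Section 4 rectifies monoids, and Section 5 deduces \eqref{eq:intro1} as Theorem~\ref{thm:cats}. Section 6 verifies the hypotheses for Gray-categories, which gives \eqref{eq:intro2} in the left-sharp case. Section 7 passes to sharp 4-categories and 4-teisi by a coherence argument, concluding with Theorem~\ref{thm:main}.

\section{Skew monoidal categories and their envelopes}

\subsection{Skew monoidal categories}
A skew monoidal category \cite{Szlachanyi} has a tensor product, a unit $I$ and natural maps $\alpha:(A\ox B)\ox C\to A\ox(B\ox C)$, $l:I\ox A\to A$ and $r:A\to A\ox I$. These satisfy the pentagon equation and
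\[
l\alpha=l\ox 1,\qquad (1\ox l)\alpha(r\ox 1)=1,\qquad \alpha r=1\ox r,\qquad l_Ir_I=1 .
\]
It is \emph{monoidal skew closed} if each $-\ox B$ has a right adjoint $[B,-]$. By a \emph{symmetry} we mean isomorphisms $(X\ox A)\ox B\cong(X\ox B)\ox A$ as in \cite[Definition 2.2]{BLbraided}. In the closed case this is the notion of \cite{Bourke} with one further axiom, which holds in the examples arising from symmetric pseudo-commutative 2-monads \cite[Corollary 5.8]{BLbraided}.

A \emph{$\C$-category} \cite{Street} has a set of objects and maps $m:A(b,c)\ox A(a,b)\to A(a,c)$ and $e:I\to A(a,a)$ with
\[
m(m\ox 1)=m(1\ox m)\alpha,\qquad m(e\ox 1)=l,\qquad m(1\ox e)r=1 .
\]
With the evident strict functors these form a category $\CCat$. A \emph{monoid} is the one-object case. A \emph{module} over a monoid $M$ is an object $Z$ with a map $a:M\ox Z\to Z$ such that $a(m\ox 1)=a(1\ox a)\alpha$ and $a(e\ox 1)=l$.

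The unit $I$ is the initial monoid, and its modules are just the objects of $\C$. The free $M$-module on $I$ is $M$: a map $z:I\to Z$ extends along $e$ to the unique module map $a(1\ox z)r$.

\subsection{The envelope}
For a list $\bar A=(A_1,\dots,A_n)$ write $X\bar A=(\cdots(X\ox A_1)\cdots)\ox A_n$. A morphism $f:I\bar A\to B$ determines, for each $X$, a morphism
\[
X\cdot f:\ X\bar A\xrightarrow{\ r\bar A\ }(X\ox I)\bar A\longrightarrow X\ox I\bar A\xrightarrow{1\ox f}X\ox B,
\]
whose middle factor is built from $n$ instances of $\alpha$.

By \cite{BLmulti} the morphisms $I\bar A\to B$ are the multimaps $\bar A\to B$ of a multicategory $\mathbf C$; they are called loose multimaps there. The identities are the maps $l$. Substituting $f:\bar A\to B$ into $g:(\bar B,B,\bar D)\to C$ gives $g\circ(I\bar B\cdot f)\bar D$. A symmetry on $\C$ makes $\mathbf C$ a symmetric multicategory \cite[Theorem 5.7]{BLbraided}.

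Let $\Env(\C)$ be the free strict monoidal category on $\mathbf C$, as in \cite{Hermida}. Its objects are lists and its tensor product is concatenation, written $+$. Its morphisms are concatenations of multimaps. Define $J:\C\to\Env(\C)$ by $JA=(A)$ and $Jh=hl$.

\begin{Lemma}\label{lem:env}
The functor $J$ has a left adjoint $L$ with $L\bar A=I\bar A$. The unit $\eta$ is the multimap $1_{I\bar A}$ and the counit is $l$. For a multimap $f$ we have
\begin{equation}\label{eq:L}
L(1_{\bar B}+f+1_{\bar D})=(I\bar B\cdot f)\bar D .
\end{equation}
The multimaps $J_2=l\ox 1:(A,B)\to A\ox B$ and $J_0=1_I:()\to I$ make $J$ lax monoidal: $J_2$ is natural and
\[
J\alpha\circ J_2(J_2+1)=J_2(1+J_2),\qquad Jl\circ J_2(J_0+1)=1,\qquad J_2(1+J_0)=Jr .
\]
\end{Lemma}
\begin{proof}
The identity law in $\mathbf C$ reads $l\circ(I\cdot f)=f$, so substituting $f$ into $Jh$ gives $hf$. Thus $J$ is a functor and the equality $\Env(\C)(\bar A,JB)=\C(I\bar A,B)$ is natural in $B$. This is the adjunction. Since $L\varphi$ is the multimap $\eta\circ\varphi$, we get \eqref{eq:L}.

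The unit axioms give $X\cdot(hl)=1\ox h$, $X\cdot(l\ox 1)=\alpha$ and $X\cdot 1_I=r$. Naturality of $J_2$ follows. In the three displayed equations the two sides both evaluate to $\alpha((l\ox1)\ox1)$, to $l$ and to $rl$ respectively.
\end{proof}

In particular $J$ sends monoids and their modules to monoids and modules in the usual sense.

\section{Skew structures descending to the $\infty$-category}

From now on $\gamma:\C\to\C[\W^{-1}]$ denotes $\infty$-categorical localisation, formed in a larger universe when necessary.

\subsection{Localising a skew monoidal category}

\begin{Theorem}\label{thm:loc}
Let $\C$ be skew monoidal. Let $\W$ be a class of morphisms that satisfies two from three, is closed under $\ox$, and contains the isomorphisms and the components of $\alpha$, $l$ and $r$.
\begin{enumerate}
\item There is a monoidal structure on $\C[\W^{-1}]$ and a monoidal functor $\lambda:\Env(\C)\to\C[\W^{-1}]$ with $\lambda J\simeq\gamma$, which inverts each multimap lying in $\W$. On the homotopy category this is the structure induced by $(\ox,I,\alpha,l,r)$.
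\item Let $F$ be a multifunctor from $\mathbf C$ to a monoidal $\infty$-category $\D$. If $FA_1\ox\dots\ox FA_n\to FB$ is invertible for each multimap in $\W$, then $F$ factors through a monoidal functor $\C[\W^{-1}]\to\D$.
\item A symmetry on $\C$ makes $\C[\W^{-1}]$ symmetric monoidal.
\end{enumerate}
\end{Theorem}
\begin{proof}
Put $\W'=L^{-1}\W$. If a multimap $f$ lies in $\W$ then so does each $X\cdot f$, whence $1+f+1\in\W'$ by \eqref{eq:L}. This applies to $\eta$, and to $Jw$ for $w\in\W$. So $L$ and $J$ preserve weak equivalences, and the unit and counit are weak equivalences. Therefore $J$ induces $\C[\W^{-1}]\simeq\Env(\C)[\W'^{-1}]$.

For $\varphi\in\W'$ consider the naturality equation
\begin{equation}\label{eq:nat}
\eta\circ\varphi=JL\varphi\circ\eta .
\end{equation}
The three terms other than $\varphi$ are multimaps in $\W$. Adding identities on either side and using two from three gives $1+\varphi+1\in\W'$. Hence the localisation of $\Env(\C)$ is monoidal, and the localisation functor $\lambda$ is universal among monoidal functors inverting $\W'$ \cite[\S4.1.7]{HA}. As $J_2$ and $J_0$ lie in $\W$, they give equivalences
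\begin{equation}\label{eq:strong}
\gamma A\ox\gamma B\simeq\gamma(A\ox B),\qquad \mathbf 1\simeq\gamma I .
\end{equation}
The three equations of Lemma~\ref{lem:env} identify the constraints on the homotopy category. This proves (1).

The category $\Env(\C)$ is also the $\infty$-categorical monoidal envelope of $\mathbf C$, both being its category of active maps (compare \cite[\S2.2.4]{HA}). So $F$ extends to a monoidal functor on $\Env(\C)$, and this inverts $\W'$ by \eqref{eq:nat}. This proves (2).

For (3) use the free permutative category on the symmetric multicategory $\mathbf C$. It contains $\Env(\C)$ and has the same objects and the same morphisms $\bar A\to JB$, so the argument applies unchanged. The inclusion of $\Env(\C)$ is monoidal and commutes with $J$, so the two localisations agree as monoidal $\infty$-categories.
\end{proof}

\subsection{The $\infty$-categorical version of Eilenberg and Kelly's theorem}
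Let $\C$ be a model category with functorial factorisations, $\C_c$ its cofibrant objects and $\C_\infty=\C[\W^{-1}]\simeq\C_c[\W^{-1}]$. We use the following standard facts; see \cite[Chapter 7]{Cisinski}. On cofibrant objects $\gamma$ preserves coproducts, pushouts along cofibrations and colimits of chains of cofibrations. Quillen adjunctions induce adjunctions. If $\C$ is combinatorial then $\C_\infty$ is presentable.

Suppose now that $\C$ is monoidal skew closed. The following condition is from \cite{Bourke}.

\begin{AxiomMC}
The unit is cofibrant. For cofibrant $X$, the functor $-\ox X$ is left Quillen and $X\ox-$ preserves weak equivalences between cofibrant objects.
\end{AxiomMC}

Under this axiom $Ho(\C)$ has a left derived skew monoidal structure, and $\C$ is called \emph{homotopy monoidal} if that structure is monoidal. Equivalently, $\alpha$, $l$ and $r$ are weak equivalences at cofibrant objects \cite[Proposition 5.2]{Bourke}.

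\begin{Theorem}\label{thm:EK}
Let $\C$ satisfy Axiom MC. The left derived structure on $Ho(\C)$ comes from a monoidal structure on $\C_\infty$ if and only if, for all cofibrant $A,B$ and fibrant $Z$,
\begin{enumerate}
\item the canonical map $\C(A,Z)\to\C(I,[A,Z])$ is bijective on homotopy classes;
\item the canonical map $[I,Z]\to Z$ is a weak equivalence;
\item the canonical map $[A\ox B,Z]\to[A,[B,Z]]$ is a weak equivalence.
\end{enumerate}
In that case $-\ox\gamma B$ has as right adjoint the derived functor of $[B,-]$, and a symmetry on $\C$ makes $\C_\infty$ symmetric monoidal closed.
\end{Theorem}
\begin{proof}
By \cite[Theorem 5.12]{Bourke} the three conditions say that $\C$ is homotopy monoidal, so they are necessary. If they hold, Theorem~\ref{thm:loc} applies to $\C_c$. By \eqref{eq:strong} the functor $-\ox\gamma B$ is derived from the left Quillen functor $-\ox B$, which gives the adjoint.
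\end{proof}

\section{Rectification of monoids}

Throughout this section and the next, $\C$ satisfies Axiom MC and is homotopy monoidal, and $\V$ denotes $\C_\infty$ with the monoidal structure just constructed. We also assume the following.

\begin{AxiomR}\leavevmode
\begin{itemize}
\item[(R1)] $\C$ is combinatorial and each $X\ox-$ preserves filtered colimits.
\item[(R2)] If $X\to Y$ and $K\to Z$ are cofibrations between cofibrant objects, then $(X\ox Z)\sqcup_{X\ox K}(Y\ox K)\to Y\ox Z$ is a cofibration.
\item[(R3)] Each $A\ox-:\V\to\V$ preserves colimits.
\end{itemize}
\end{AxiomR}

Thus $\V$ is presentably monoidal. Taking $X=\emptyset$ in (R2) shows that $Y\ox-$ preserves cofibrations between cofibrant objects when $Y$ is cofibrant.

\begin{Remark}
Condition (R3) concerns only homotopy colimits. It holds whenever there is a natural isomorphism $[A,[B,C]]\cong[B,[A,C]]$, since then $(I\ox A)\ox B\cong(I\ox B)\ox A$ and so $A\ox-\simeq-\ox A$ on $\V$. We assume neither left properness nor the monoid axiom. We do not know whether (R2) can be omitted.
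\end{Remark}

Applying $\lambda J$ gives a functor $\Phi:\Mon(\C_c)\to\Alg(\V)$ to the $\infty$-category of associative algebras. We also write $\Phi$ for its action on modules in $\C_c$. Call a monoid map a weak equivalence if it is one in $\C$.

\begin{Theorem}\label{thm:monoids}
The inclusion and $\Phi$ induce equivalences
\[
\Mon(\C)[\W^{-1}]\simeq\Mon(\C_c)[\W^{-1}]\simeq\Alg(\V).
\]
\end{Theorem}

The proof occupies the rest of the section. The first two subsections are to be read both in $\C$ and in $\V$. In $\V$ a monoid means an associative algebra, and in $\C$ mapping spaces are sets and paths are equalities.

\subsection{Free extensions}
Monoids, and modules over a fixed monoid, form presentable categories. Their forgetful functors are conservative, have left adjoints and create filtered colimits. For $\V$ see \cite[\S\S3.2, 4.2]{HA}. For $\C$, these categories are built by inserters and equifiers of finitary functors, so are accessible, and their limits are formed in $\C$.

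Given a monoid or module $Z$ and a map $Z\to B$ out of its underlying object, we can therefore form the \emph{free extension} $\ext ZB$. It is the universal monoid or module under $Z$ whose underlying map from $Z$ is factored through $B$. Thus a homomorphism $\ext ZB\to W$ is a homomorphism $Z\to W$ together with an extension of its underlying map to $B$.

\begin{Lemma}\label{lem:modules}
\leavevmode
\begin{enumerate}
\item For a monoid $M$ and a map $M\to Y$, the category of $\ext MY$-modules is equivalent, by restriction, to that of $M$-modules $Z$ equipped with an extension of the action to $Y\ox Z\to Z$.
\item The category of modules over the colimit of a sequence of monoids $M_n$ is the limit of the categories of $M_n$-modules.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $Z$ be a diagram of shape $[n]$. The functor $X\mapsto X\ox Z$, with values in such diagrams, preserves colimits and so has a right adjoint. The value of this adjoint at $Z$ is a monoid $\End(Z)$, and monoid maps $M\to\End(Z)$ classify lifts of $Z$ to a diagram of $M$-modules. In $\V$ this is \cite[\S4.7.1]{HA}. In $\C$ the multiplication and unit are the transposes of $ev(1\ox ev)\alpha$ and $l$, and the monoid axioms follow from the pentagon and the first two unit axioms.

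By the universal properties of $\ext MY$ and of the colimit, each comparison functor therefore induces an equivalence on the space of lifts of every such $Z$. So it is an equivalence.
\end{proof}

\subsection{Partial modules}
Fix a monoid $M$ and a map $u:M\to Y$. A \emph{partial module} $P$ consists of an $M$-module $(Z,a)$, maps $k:K\to Z$ and $y:Y\ox K\to Z$, and a path $y(u\ox1)\simeq a(1\ox k)$. Formally, the category of partial modules is obtained from the comma category of pairs $(Z,k)$ by pulling back the restriction functor from $\Delta^2$-diagrams to $\Lambda^2_0$-diagrams. Call $P$ \emph{total} if $k$ is invertible. By Lemma~\ref{lem:modules} the total partial modules are the $\ext MY$-modules.

From $P$ form the pushouts
\begin{equation}\label{eq:pushouts}
D=(M\ox Z)\sqcup_{M\ox K}(Y\ox K),\qquad B=Z\sqcup_D(Y\ox Z),
\end{equation}
the second along $(a,y):D\to Z$. Let $P^+$ be the partial module given by $\ext ZB$ and the maps $Z\to\ext ZB$ and $Y\ox Z\to B\to\ext ZB$. There is an evident morphism $P\to P^+$.

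Iterating gives modules $Z=Z_0\to Z_1\to\cdots$, where the $n$th partial module has $K_n=Z_{n-1}$ for $n\geq1$. Since $M\ox-$ and $Y\ox-$ preserve sequential colimits, this sequence has a colimit $P^\infty$, formed componentwise. It is total.

\begin{Lemma}\label{lem:partial}
For total $W$ the map $\Map(P^\infty,W)\to\Map(P,W)$ is an equivalence.
\end{Lemma}
\begin{proof}
It suffices to treat $P\to P^+$. We compare fibres over an $M$-module map $f:Z\to W$. Let $E_Z$ be the space of extensions of $fa$ along $M\ox Z\to Y\ox Z$. Define $E_K$ likewise, using $fa(1\ox k)$, and let $\rho:E_Z\to E_K$ be restriction. We have points $g_0=y_W(1\ox f)\in E_Z$ and $fy\in E_K$.

The fibre of $\Map(P,W)$ is the space of paths from $\rho g_0$ to $fy$. By \eqref{eq:pushouts}, an extension of $f$ to $\ext ZB$ is a point $g\in E_Z$ with a path from $\rho g$ to $fy$. To make it a morphism $P^+\to W$ is to add a path from $g$ to $g_0$. The space of pairs consisting of $g$ and a path to $g_0$ is contractible, so the fibres agree.
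\end{proof}

We also allow $P$ to be a bare $M$-module, with $K$ and $y$ omitted. Then $D=M\ox Z$, the space $E_K$ is replaced by a point, and $\Map(P,W)$ means $\Map_M(Z,W)$. The lemma has two consequences.
\begin{itemize}
\item[(A)] If $P$ is the bare module $M$, then $P^\infty$ is the free $\ext MY$-module on the unit. That is, $P^\infty$ is $\ext MY$, and $M\to P^\infty$ is the canonical map.
\item[(B)] Let $Z$ be an $\ext MY$-module and $Z\to B$ a map. Let $P$ consist of the free extension $Z'$ of $Z$ as an $M$-module, with the maps $Z\to Z'$ and $Y\ox Z\to Z\to Z'$. Then $P^\infty$ is the free extension of $Z$ as an $\ext MY$-module.
\end{itemize}
For (B), note that a morphism from $P$ to a total $W$ is an $\ext MY$-module map $Z\to W$ together with an extension of the underlying $M$-module map to $Z'$.

\subsection{Cellular monoids}
We now compare the two readings.

\begin{Definition}
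A monoid $M$ in $\C_c$ is \emph{good} if, for each $M$-module $Z$ in $\C_c$ and each cofibration $Z\to B$, the map $Z\to\ext ZB$ is a cofibration in $\C$ and $\Phi$ preserves this free extension.
\end{Definition}

The monoid $I$ is good, since for it $\ext ZB=B$ on both sides.

\begin{Proposition}\label{prop:step}
Let $M$ be good and $M\to Y$ a cofibration. Then $M\to\ext MY$ is a cofibration in $\C$, the comparison $\kappa:\ext{(\Phi M)}{\gamma Y}\to\Phi(\ext MY)$ is an equivalence, and $\ext MY$ is good.
\end{Proposition}
\begin{proof}
Call a partial module cofibrant if $k$ is a cofibration between cofibrant objects or, in the bare case, if $Z$ is cofibrant. For such $P$, (R2) shows that $M\ox K\to Y\ox K$ and $D\to Y\ox Z$ are cofibrations between cofibrant objects. Hence $\gamma$ preserves both pushouts \eqref{eq:pushouts}, and $Z\to B$ is a cofibration. Since $M$ is good, $P^+$ is cofibrant and, using \eqref{eq:strong}, $\Phi(P^+)\simeq(\Phi P)^+$. The $Z_n$ thus form a chain of cofibrations. So $Z\to P^\infty$ is a cofibration and
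\begin{equation}\label{eq:infty}
\Phi(P^\infty)\simeq(\Phi P)^\infty\quad\text{under }\Phi P .
\end{equation}
By (A) in $\C$ the first claim follows, so that $\Phi(\ext MY)$ and $\kappa$ are defined.

Let $W$ be an $\ext MY$-module in $\C_c$. Both $J$ and $\lambda$ commute with restricting an action along $M\to Y\to\ext MY$. Hence applying $\Phi$ to $W$ as a total partial module gives the total partial module corresponding to $\kappa^*\Phi W$.

Now \eqref{eq:infty}, with (A) on both sides, says that the unit exhibits $\kappa^*\Phi(\ext MY)$ as the free $\ext{(\Phi M)}{\gamma Y}$-module on $\mathbf 1$. So $\kappa$ is a unit-preserving module map between two free modules on $\mathbf 1$, and is an equivalence. Finally, the partial module in (B) is cofibrant when $Z\to B$ is a cofibration in $\C_c$, and it is preserved by $\Phi$, because $M$ is good. By \eqref{eq:infty} and (B) on both sides, $\ext MY$ is good.
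\end{proof}

\begin{Proposition}\label{prop:limit}
Let $M_0$ be good and $M_{n+1}=\ext{M_n}{Y_n}$ for cofibrations $M_n\to Y_n$. Then the colimit $M$ is good and is preserved by $\Phi$.
\end{Proposition}
\begin{proof}
The underlying chain consists of cofibrations, so $M$ is cofibrant in $\C$ and $\Phi$ preserves the colimit. Let $Z$ be an $M$-module in $\C_c$ and $Z\to B$ a cofibration. Let $Z_n$ be the free extension of $Z$ as an $M_n$-module. By (B) and the preceding proof, each $Z_n\to Z_{n+1}$ is a cofibration. Their colimit $Z_\infty$ is an $M$-module and $Z\to Z_\infty$ is a cofibration.

Both in $\C$ and, after applying $\Phi$, in $\V$, Lemma~\ref{lem:modules} gives for each $M$-module $W$
\begin{align*}
\Map_M(Z_\infty,W)&\simeq\lim_k\lim_{n\ge k}\Map_{M_k}(Z_n,W)\simeq\lim_n\Map_{M_n}(Z_n,W)\\
&\simeq\lim_n\Map_{M_n}(Z,W)\times_{\Map(Z,W)}\Map(B,W)\\
&\simeq\Map_M(Z,W)\times_{\Map(Z,W)}\Map(B,W).
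\end{align*}
The second step uses cofinality of the diagonal and the third uses that $M_n$ is good. So $Z_\infty$ is the free extension on both sides.
\end{proof}

Call a monoid map \emph{cellular} if it is, up to isomorphism, a finite composite of maps $M_0\to M$ of the form in Proposition~\ref{prop:limit}. Call $M$ cellular if $I\to M$ is. Cellular monoids are good.

\subsection{Proof of Theorem~\ref{thm:monoids}}
Let $M_0$ be cellular and let $\Phi M_0\to R$ be a map in $\Alg(\V)$. Given $\Phi M_n\to R$, choose a cofibration $M_n\to Y_n$ such that the underlying map factors through an equivalence $\gamma Y_n\to R$. Put $M_{n+1}=\ext{M_n}{Y_n}$. Proposition~\ref{prop:step} extends our map to $\Phi M_{n+1}$, and in the colimit we obtain $\Phi M\to R$. The underlying object of $\Phi M$ is the colimit of
\[
\gamma M_0\to\gamma Y_0\to\gamma M_1\to\gamma Y_1\to\cdots,
\]
and each $\gamma Y_n\to R$ is invertible. So $\Phi M_0\to R$ is the image of a cellular map followed by an equivalence.

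The same recipe applies to a monoid map $M_0\to A$ in $\C$, taking for $M_n\to Y_n\to A$ the functorial factorisation into a cofibration and a trivial fibration. It factors $M_0\to A$ functorially as a cellular map followed by a weak equivalence. The case $M_0=I$ shows that cellular monoids, $\Mon(\C_c)$ and $\Mon(\C)$ have the same localisation.

Let $M\to N$ be a map of cellular monoids. The pushout of $M\to\ext MY$ along it is $N\to\ext N{N\sqcup_MY}$. By the two propositions, it follows that cellular maps are stable under such pushouts and that $\Phi$ preserves these pushouts. Since $\Phi$ inverts exactly the weak equivalences, cellular weak equivalences are stable under pushout too. So the cellular monoids form a category of cofibrant objects, with the cellular maps as cofibrations. Moreover $\Phi I$ is initial.

We finish with Cisinski's approximation theorem \cite[7.6.15]{Cisinski}, in the following dual form. Let $F$ be a functor from a category of cofibrant objects to a finitely cocomplete $\infty$-category. Suppose that $F$ preserves the initial object and pushouts along cofibrations, and inverts exactly the weak equivalences. Suppose also that each map $FM\to R$ is the image of a map followed by an equivalence. Then $F$ is a localisation at the weak equivalences. We have checked these hypotheses for $\Phi$. \qed

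\section{Rectification of enriched categories}

\subsection{Background on enriched $\infty$-categories}
For a set $S$, let $\mathbf O_S$ be the multicategory with objects $S\times S$ and one multimap $((a_{n-1},a_n),\dots,(a_0,a_1))\to(a_0,a_n)$ for each sequence $a_0,\dots,a_n$. Write $\Alg_S(\V)$ for the $\infty$-category of $\mathbf O_S$-algebras in $\V$. We need two results.

First, $\Fun(S\times S,\V)$ has a monoidal structure given by matrix multiplication. Multifunctors from a multicategory $\mathbf P$ into it correspond to multifunctors $\mathbf P\times\mathbf O_S\to\V$. In particular its algebras form $\Alg_S(\V)$. See \cite[\S\S3--4]{HinichYoneda} or \cite[\S\S3, 4.1]{HaugsengSym}.

Second, let $\mathcal A\to\mathbf{Set}$ be the cartesian fibration with fibres $\Alg_S(\V)$. Its cartesian morphisms are the fully faithful functors. Its localisation at the fully faithful and essentially surjective functors is the $\infty$-category $\Cat_\infty^\V$ of $\V$-enriched $\infty$-categories \cite[Theorems 5.3.17 and 5.6.6]{GH}.

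\subsection{A fixed set of objects}
A $\C_c$-category with objects $S$ gives, on applying $\lambda J$, an $\mathbf O_S$-algebra in $\V$. This defines a functor $\Phi_S$, natural in $S$.

\begin{Proposition}\label{prop:fixed}
$\Phi_S$ exhibits $\Alg_S(\V)$ as the localisation of the category of $\C_c$-categories with objects $S$ at the local weak equivalences.
\end{Proposition}
\begin{proof}
Give $\C^{S\times S}$ the pointwise model structure and put
\[
(X\ox Y)(a,c)=\coprod_bX(b,c)\ox Y(a,b).
\]
The unit has $I$ on the diagonal and $\emptyset$ elsewhere. Since $\ox$ preserves coproducts in its first variable, each entry of a left-bracketed product of matrices is a coproduct of left-bracketed products in $\C$. Define $\alpha$, $l$ and $r$ on each summand by the corresponding map of $\C$ followed by coproduct inclusions. Each of the five axioms has a left-bracketed domain, and holds on each summand by the same axiom in $\C$. The structure is closed, with $[Y,Z](b,c)=\prod_a[Y(a,b),Z(a,c)]$. Its monoids are the $\C$-categories with objects $S$.

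Axiom MC, (R1) and (R2) are inherited entrywise. By (R3), for cofibrant $X$ and $Y_b$ the map $\coprod_bX\ox Y_b\to X\ox\coprod_bY_b$ is a weak equivalence, the empty coproduct included. It follows that $\C^{S\times S}$ is homotopy monoidal.

Restricting a multimap $f:IX_1\cdots X_n\to Y$ to summands defines a multifunctor from the product of the multicategory of $\C_c^{S\times S}$ with $\mathbf O_S$ to the multicategory of $\C_c$. Compose with $\lambda$ and transpose. The resulting multifunctor into $\Fun(S\times S,\V)$ sends $f$ to the map whose entries are the $\gamma f_{a,b}$, because $\gamma$ preserves coproducts and $\lambda$ inverts $\eta$. By Theorem~\ref{thm:loc}(2) it makes the canonical equivalence $(\C^{S\times S})_\infty\simeq\Fun(S\times S,\V)$ monoidal. In particular (R3) holds for matrices. Under this equivalence $\Phi$ becomes $\Phi_S$, so Theorem~\ref{thm:monoids} gives the result.
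\end{proof}

\subsection{Varying the objects}
A $\C$-category $A$ has a homotopy category, with hom-sets $Ho(\C)(I,A(a,b))$. A $\C$-functor is a \emph{weak equivalence} if it is locally a weak equivalence and is essentially surjective on homotopy categories. The passage from Proposition~\ref{prop:fixed} to the next theorem follows \cite{HaugsengRect}.

\begin{Theorem}\label{thm:cats}
Let $\C$ be a homotopy monoidal, monoidal skew closed category satisfying Axioms MC and R. Then $\CCat[\W^{-1}]\simeq\Cat_\infty^{\C_\infty}$.
\end{Theorem}
\begin{proof}
Apply the cellular replacement of Section 4.4 to $\C$-categories, using entrywise factorisations. It is functorial in all $\C$-functors. Indeed, if $A\to B$ has object function $f$, then the universal property of free extensions gives inductively maps $M_n(A)\to f^*M_n(B)$, compatibly with composition. So we may restrict to $\C_c$-categories.

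These form a cartesian fibration over $\mathbf{Set}$, and the $\Phi_S$ assemble into a map $\Phi$ of cartesian fibrations to $\mathcal A$. It is a localisation on each fibre. Therefore it is the localisation of the total category at the fibrewise weak equivalences \cite[Proposition 2.1.4]{HinichDK}.

A $\C_c$-functor is a weak equivalence just when its image is fully faithful and essentially surjective. Conversely, each fully faithful map in $\mathcal A$ is cartesian, so is equivalent to the image of some $f^*B\to B$. Hence inverting all weak equivalences yields the localisation $\Cat_\infty^\V$ of $\mathcal A$.
\end{proof}

\section{Gray-categories}

\subsection{Weak $n$-categories}
Following \cite[\S6.1]{GH}, put $\Cat_0=\mathbf{Set}$ and $\Cat_{n+1}=\Cat_\infty^{\Cat_n}$, enriching over the cartesian product. Each $\Cat_n$ is presentable and cartesian closed. Recall that a monoidal $\infty$-category is equivalent to the cartesian one as soon as its unit is terminal and the resulting maps $\pi:A\ox B\to A\times B$ are invertible \cite[\S1.2]{DAG}.

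Write $\ox_G$ for the Gray tensor product of 2-categories. It makes 2-categories a proper monoidal model category, and $P\ox_GQ\to P\times Q$ is always a biequivalence \cite{Lack2,LackBi}. Apply Theorem~\ref{thm:cats}, or \cite{HaugsengRect}, to sets, categories and 2-categories in turn. This gives
\begin{equation}\label{eq:cat3}
\GCat_\infty\simeq\Cat_3
\end{equation}
for Lack's combinatorial model structure \cite{LackGray}, whose weak equivalences are the triequivalences.

In that model structure all objects are fibrant. The trivial fibrations are the maps that are surjective on objects, full on 1-cells and 2-cells, and fully faithful on 3-cells. Let $\Sigma P$ be the Gray-category with objects $0,1$ and only non-trivial hom $\Sigma P(0,1)=P$. The generating cofibrations are $\emptyset\to1$ and the images under $\Sigma$ of the generating cofibrations of 2-categories, which have cofibrant domains.

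\subsection{The left-sharp structure}
The left-sharp structure of \cite{BLo1,BLo3} is a monoidal skew closed structure on $\GCat$ with unit $1$. Its internal hom $[A,X]$, there called $\mathbf{Psd}_s(A,X)$, has the following cells.
\begin{itemize}
\item The objects are Gray-functors.
\item A 1-cell $\beta:F\to G$ is a pseudo-transformation. It has 1-cells $\beta_x$, adjoint equivalences $\beta_f:Gf\circ\beta_x\to\beta_y\circ Ff$, and invertible 3-cells $\beta_\varphi$ and $\beta^2_{f',f}$, indexed by 2-cells and by composable pairs of 1-cells.
\item A 2-cell $\Lambda$ is a pseudo-modification, with 2-cells $\Lambda_x$ and invertible 3-cells $\Lambda_f$.
\item A 3-cell is a perturbation, with a 3-cell for each object.
\end{itemize}
The axioms are listed in \cite[Appendix A]{BLo1}. They say that components at identities are identities, that $\beta_f$ is pseudonatural in $f$, that $\beta^2$ is associative and natural, and that the higher cells respect this structure. Apart from the requirement that $\beta_{1_x}$ be the identity adjoint equivalence, they are all equations between 3-cells. Since $[1,X]\cong X$ and the objects of $[A,X]$ are the Gray-functors, $r$ and $l$ are invertible.

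A \emph{left-sharp 4-category} is a category enriched in this structure. We rely on the following result.

\begin{Theorem}[Bourke--Lobbia \cite{BLo3}]\label{thm:BL}
The left-sharp structure satisfies Axiom MC and is homotopy monoidal. The monoidal category $Ho(\GCat)$ admits a symmetry.
\end{Theorem}

\subsection{Verification of Axiom R}

\begin{Proposition}
The left-sharp structure satisfies \textup{(R1)} and \textup{(R2)}.
\end{Proposition}
\begin{proof}
Filtered colimits of Gray-categories are formed cellwise. Each datum and each axiom for a cell of $[B,X]$ involves finitely many cells of $B$. So $[-,X]$ sends filtered colimits to limits, and (R1) follows by adjointness.

Let $j:B\to B'$ be a cofibration. We claim that it is injective on objects and 1-cells. The underlying category functor $\GCat\to\Cat$ has a right adjoint, which inserts unique higher cells. It sends each generating cofibration to an isomorphism or to the free addition of an object or an arrow. Retracts of transfinite composites of pushouts of these functors are injective, which proves the claim.

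For (R2) it suffices to show that, for each trivial fibration $p:X\to Y$, the map
\[
[B',X]\to[B,X]\times_{[B,Y]}[B',Y]
\]
is a trivial fibration. It is surjective on objects by the lifting property of $j$.

Suppose we are given $F,G:B'\to X$ and compatible pseudo-transformations $Fj\to Gj$ and $pF\to pG$. At objects and 1-cells in the image of $j$ use the given components, which is unambiguous by the claim. At each remaining object lift the component along $p$. At the remaining identity 1-cells use the identity. At each other 1-cell lift both 2-cells of the adjoint equivalence.

The rest of the data, including units and counits, consists of invertible 3-cells, and these lift uniquely. As $p$ is faithful on 3-cells, the axioms hold and the result restricts correctly to $B$. Pseudo-modifications lift in the same way, with choices only for the 2-cells at objects outside $B$. Perturbations lift uniquely.
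\end{proof}

\begin{Proposition}\label{prop:cartesian}
The monoidal structure on $\GCat_\infty$ given by Theorem~\ref{thm:EK} is cartesian. In particular \textup{(R3)} holds.
\end{Proposition}
\begin{proof}
The unit is terminal. We first show that $\pi:\Sigma P\ox\Sigma Q\to\Sigma P\times\Sigma Q$ is a triequivalence. Let $\mathbb E$ be the free adjoint equivalence and $[-,-]_G$ the internal hom for $\ox_G$.

Take $F,G:\Sigma Q\to X$ and put $T=[Q,X(F0,G1)]_G$. Every composable pair of 1-cells in $\Sigma Q$ contains an identity, so the cells $\beta^2$ are trivial. A pseudo-transformation $F\to G$ is therefore a pair $\beta_0,\beta_1$ with an adjoint equivalence $G(-)\circ\beta_0\to\beta_1\circ F(-)$ in $T$. Likewise a pseudo-modification is a pair $\Lambda_0,\Lambda_1$ with an invertible 2-cell of $T$ filling the resulting square, and a perturbation is a compatible pair of 3-cells. That is,
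\[
[\Sigma Q,X](F,G)\cong\bigl(X(F0,G0)\times X(F1,G1)\bigr)\times_{T\times T}[\mathbb E,T]_G .
\]
A Gray-functor $\Sigma P\to[\Sigma Q,X]$ consists of $F$, $G$ and a 2-functor from $P$ to this pullback.

It follows that $\Sigma P\ox\Sigma Q$ is a square of four objects, with homs $P$ and $Q$ along its edges and $P\ox_G\mathbb E\ox_GQ$ on its diagonal. The two composition maps into the diagonal are induced by the two objects of $\mathbb E$, and so are biequivalences. Now $\pi$ is the identity on the objects and on the edges. On the diagonal, its composite with either composition map is the biequivalence $P\ox_GQ\to P\times Q$, up to the order of the factors. So $\pi$ is a triequivalence.

We now work in $\GCat_\infty$. It is generated under colimits by $1$ and the $\Sigma P$ with $P$ cofibrant, and we have shown that $\pi_{A,B}$ is invertible when $A$ and $B$ are generators. Both $A\ox B$ and $A\times B$ preserve colimits in $A$, the latter by \eqref{eq:cat3}. So $\pi_{A,B}$ is invertible whenever $B$ is a generator.

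The symmetry of $Ho(\GCat)$ is natural and respects the unit constraints, so it interchanges the two projections. Hence $\pi_{A,B}$ is invertible whenever $A$ is a generator. Taking colimits in $A$ once more shows that it is always invertible.
\end{proof}

Theorem~\ref{thm:cats} therefore applies, with $\V\simeq\Cat_3$ as monoidal $\infty$-categories. Its weak equivalences are the strict functors that are locally triequivalences and are surjective on objects up to equivalence. We have proved:

\begin{Theorem}\label{thm:leftsharp}
The localisation of the category of left-sharp 4-categories at the weak equivalences is $\Cat_4$.
\end{Theorem}

\section{Sharp 4-categories and 4-teisi}

It remains to remove the weakness in left-sharp 4-categories that 4-teisi do not have. We pass to a resolution that is free in low dimensions, prove that the unwanted cells are coherent there, and collapse them. Schommer-Pries \cite{SP} uses a strategy of this kind for symmetric monoidal bicategories; see Miranda \cite{Miranda} for related strictification in the braided case.

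\subsection{The cells to be removed}
Let $A$ be a left-sharp 4-category. Its $n$-cells are the $(n-1)$-cells of its homs. We write composition along objects by juxtaposition and composition along 1-cells by a dot. By an \emph{interchanger} we always mean an interchange cell of a hom Gray-category, which is a 4-cell of $A$.

Composition is a Gray-functor $A(b,c)\to[A(a,b),A(a,c)]$. It sends a 2-cell $\psi:g\to g'$ to a pseudo-transformation, whose component at $\varphi:f\to f'$ is an adjoint equivalence
\[
\Theta(\psi,\varphi):g'\varphi\cdot\psi f\longrightarrow\psi f'\cdot g\varphi .
\]
This consists of two 3-cells, a unit and a counit. The pseudo-transformation also provides invertible 4-cells $\theta(\psi;\varphi',\varphi)$, from the pasting of $\Theta(\psi,\varphi)$ and $\Theta(\psi,\varphi')$ to $\Theta(\psi,\varphi'\cdot\varphi)$. These have the following properties.
\begin{itemize}
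\item[(T1)] $\Theta(\psi,1)$ and $\Theta(1,\varphi)$ are identities, and $\Theta(\psi'\cdot\psi,\varphi)$ is the pasting of $\Theta(\psi',\varphi)$ and $\Theta(\psi,\varphi)$.
\item[(T2)] $\theta$ is associative in the $\varphi$'s, and is an identity if one of its arguments is. The cell $\theta(\psi'\cdot\psi;\varphi',\varphi)$ is pasted from $\theta(\psi';\varphi',\varphi)$, $\theta(\psi;\varphi',\varphi)$ and an interchanger between two $\Theta$'s.
\item[(T3)] For a 1-cell $h$ we have $h\Theta(\psi,\varphi)=\Theta(h\psi,\varphi)$, $\Theta(\psi h,\varphi)=\Theta(\psi,h\varphi)$ and $\Theta(\psi,\varphi)h=\Theta(\psi,\varphi h)$, and likewise for $\theta$.
\end{itemize}
The first two come from the axioms for pseudo-transformations and the formula for their composite. The third comes from the associativity axiom, on fixing one of its three variables to be $h$.

As in \cite{BLo3}, $A$ is \emph{sharp} if each $\theta$ is an identity and $\Theta(\psi,\varphi'\cdot\varphi)$ equals the pasting as an adjoint equivalence. Equivalently, the $\theta$'s and their mates are identities. It is a \emph{4-tas} if in addition the units and counits of the $\Theta$'s are identities. We regard both as full subcategories of the left-sharp 4-categories.

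\subsection{A free resolution}
Call a Gray-category \emph{chaotic} if it has exactly one 3-cell between any two parallel 2-cells. Such a Gray-category is the same thing as a sesquicategory.

If $X$ is chaotic then so is $[B,X]$. Its 1-cells are determined by their components at objects and 1-cells, and its 2-cells by their components at objects. Consequently a Gray-functor $B_3\to[B_2,[B_1,X]]$ is determined by its restrictions in which one variable is fixed at an object. For chaotic homs the associativity axiom can therefore be checked on those restrictions.

So a left-sharp 4-category with chaotic homs amounts to the following: a category; a sesquicategory on each hom-set; associative, unital and commuting whiskerings by 1-cells, which are sesquifunctors; and pairs of opposite 3-cells $\Theta(\psi,\varphi)$ satisfying (T1) and (T3). In particular each $A$ has a map $A\to A^{ch}$ to such a 4-category, which is the identity on cells of dimension at most 3.

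We construct another one, $F$, together with a map $F\to A^{ch}$.
\begin{itemize}
\item Its underlying category is free on the graph of objects and 1-cells of $A$.
\item For parallel 1-cells of $F$, each 2-cell of $A$ between their images gives a generator $\xi$. A \emph{layer} is a formal whiskering $u\xi v$ by 1-cells. The 2-cells of $F$ are the composable strings of layers.
\item For parallel 2-cells of $F$, each 3-cell of $A$ between their images gives a generator $\Gamma$. The 3-cells of $F$ are the paths in a graph whose vertices are the 2-cells and which has three kinds of edge:
\begin{itemize}
\item formal whiskerings $\sigma\cdot u\Gamma v\cdot\tau$;
\item \emph{crossings} $\sigma\cdot[u\xi,\varphi]\cdot\tau$, with $\varphi$ a non-empty string, having the boundary required of $\sigma\cdot\Theta(u\xi,\varphi)\cdot\tau$;
\item a formal reverse of each crossing.
\end{itemize}
\end{itemize}
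Whiskering acts on edges in the evident way, with $h[u\xi,\varphi]k=[hu\xi,\varphi k]$. For non-empty $\varphi$ let $\Theta(u\xi v,\varphi)$ consist of $[u\xi,v\varphi]$ and its reverse, and extend by (T1). Then (T3) holds for layers, and hence for all strings. Evaluating formal expressions defines $F\to A^{ch}$, which preserves the structure by (T1) and (T3) in $A$.

Put $MA=F\times_{A^{ch}}A$, the pullback being formed homwise. It has the cells of $F$ up to dimension 3. The projection $MA\to A$ is the identity on objects and locally a trivial fibration. The construction is functorial in $A$.

\subsection{Coherence}
Call a class of invertible 4-cells \emph{closed} if it contains the identities and is closed under composition, inverses and whiskering by cells of dimensions 1, 2 and 3. Call it \emph{thin} if its only endomorphisms are identities.

Let $N^+$ be the closed class in $MA$ generated by the $\theta$'s, the units and counits of the $\Theta$'s, and all interchangers between crossings or their reverses.

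\begin{Proposition}\label{prop:thin}
$N^+$ is thin.
\end{Proposition}
\begin{proof}
By (T1)--(T3) we need only the generators with $\psi$ of the form $u\xi$ and with $\varphi,\varphi'$ non-empty. These, and the interchangers, are stable under whiskering by 1-cells. Fix parallel 1-cells of $MA$ and let $H$ be the 2-category of 2-cells, 3-cells and 4-cells between them.

\emph{Reduction to elementary crossings.} Call a crossing \emph{elementary} if its string $\varphi$ is a single layer. A crossing $e$ whose string has $n$ layers determines a path $\bar e$ of $n$ elementary crossings. The $\theta$'s give an isomorphism $\nu_e:\bar e\to e$, independent of bracketing by (T2). At the reverse of $e$ define $\nu$ so that the pair is an isomorphism of adjoint equivalences. Let $\nu$ be the identity at the edges $\sigma\cdot u\Gamma v\cdot\tau$, and extend it to paths by horizontal composition in $H$.

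Now conjugate the generators by $\nu$. A cell $\theta$ becomes an identity, by associativity. The unit or counit of $e$ becomes that of the composite adjoint equivalence $\bar e$. By naturality, the interchanger of $e$ and $e'$ becomes that of $\bar e$ and $\bar e'$, which is a composite of elementary ones.

So it suffices to consider an endomorphism composed of whiskered units, counits and interchangers of elementary crossings and their reverses, and inverses of these. Such cells leave the edges $\sigma\cdot u\Gamma v\cdot\tau$ in a path untouched. We may therefore treat the subpaths between those edges separately, and assume that none occurs.

\emph{A cube complex.} Let $K$ have an $n$-cube for each formal composite
\[
\sigma_n\cdot x_n\cdot\sigma_{n-1}\cdots x_1\cdot\sigma_0
\]
between the two fixed 1-cells, where the $\sigma_i$ are 2-cells and the $x_i$ are elementary crossings $[u\xi,\varphi]$. Its faces are obtained by replacing some $x_i$ by its source or target. The vertices of $K$ are the objects of $H$ and its edges are the elementary crossings.

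An elementary crossing replaces two adjacent layers of a string, in positions $i$ and $i+1$ say, by two layers. Call $i$ its height. The length of a string is constant on each component of $K$, so each component has finite dimension.

The corners of $n$-cubes at a vertex correspond exactly to the sets of $n$ half-edges there whose heights pairwise differ by at least 2. So the link of each vertex is a flag simplicial complex. By Gromov's link condition and the Cartan--Hadamard theorem \cite[II.5.20 and II.4.1]{BH}, each component of $K$ has contractible universal cover. In particular $\pi_2K=0$ at every base point.

\emph{Comparison with $H$.} Let $\mathcal F$ be the 2-category presented by an object for each vertex of $K$, an adjoint equivalence for each edge, an invertible 2-cell for each square, and the commutativity of each 3-cube. Making the units and counits identities yields the 2-groupoid with this presentation. By Whitehead's theorem on free crossed modules \cite{BHS}, that is the fundamental 2-groupoid of $K$. Its 1-cells have automorphism groups $\pi_2K=0$.

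The quotient map from $\mathcal F$ is a biequivalence. Before the squares are attached, this holds because cancelling an edge against its reverse is a terminating process, and overlapping cancellations agree by the triangle equations. Attaching 2-cells and relations is a cofibration, so it remains true by left properness. Hence the 1-cells of $\mathcal F$ have no non-identity endomorphisms.

There is a 2-functor $\mathcal F\to H$ sending edges to their adjoint equivalences and squares to interchangers. The 3-cubes commute in $H$ by naturality of interchangers. This 2-functor is injective on 1-cells, by the construction of $F$. An interchanger involving reversed crossings is obtained from the one for the crossings themselves by taking mates and inverses, so it too comes from $\mathcal F$. Our endomorphism is thus the image of an endomorphism in $\mathcal F$, and is an identity.
\end{proof}

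\subsection{Collapsing}

\begin{Lemma}\label{lem:quotient}
Let $N$ be a thin closed class in a left-sharp 4-category $M$. There is a universal map $q:M\to M/N$ of left-sharp 4-categories sending $N$ to identities. It is the identity on cells of dimension at most 2 and locally a trivial fibration.
\end{Lemma}
\begin{proof}
In each hom $B=M(a,b)$ identify the 2-cells of $B$ that are joined by a member of $N$. Identify the 3-cells of $B$ that differ by composition with members of $N$. By thinness, a 3-cell between two classes has a unique representative between any chosen representatives of those classes. Composition and whiskering descend because $N$ is closed, and interchangers descend by their naturality. We obtain a trivial fibration $q:B\to B/N$, universal among Gray-functors that kill $N$.

The map $[q,X]$ identifies $[B/N,X]$ with the full sub-Gray-category of $[B,X]$ on the Gray-functors that kill $N$. Indeed, the only data of higher cells indexed by cells that we have identified are the $\beta_\varphi$. These agree on identified 2-cells by their naturality in 3-cells. In particular $[q,X]$ is a monomorphism, so that tensor products of the maps $q$ are epimorphisms.

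Since $N$ is closed under whiskering by 1-cells on the left, composition induces a Gray-functor
\[
M(b,c)\to[M(a,b)/N,M(a,c)/N].
\]
Since $N$ is closed under whiskering on the right, this sends each member of $N$ to a perturbation with identity components. By the perturbation axiom its source and target agree, so it is an identity. Hence composition descends to the quotients. The associativity and unit axioms, and the universal property, follow by cancelling the epimorphisms $(q\ox q)\ox q$, $q\ox q$ and $q$.
\end{proof}

\begin{Theorem}\label{thm:main}
The inclusions of 4-teisi into sharp 4-categories, and of these into left-sharp 4-categories, become equivalences on localising at the weak equivalences. All three localisations are equivalent to $\Cat_4$. In particular every weak 4-category is equivalent to a 4-tas.
\end{Theorem}
\begin{proof}
Let $N$ be the closed class in $MA$ generated by the $\theta$'s and the units and counits of the $\Theta$'s. It lies in $N^+$ and so is thin. By Lemma~\ref{lem:quotient}, $TA=MA/N$ is a 4-tas, functorial in $A$, and we have natural weak equivalences
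\[
A\longleftarrow MA\longrightarrow TA .
\]
In particular $T$ preserves weak equivalences. If $A$ is itself a 4-tas then $MA\to A$ kills $N$, and so induces a natural weak equivalence $TA\to A$ of 4-teisi. Thus $T$ is inverse to the inclusion of 4-teisi into left-sharp 4-categories after localisation.

For sharp 4-categories argue in the same way, with the closed class generated by the $\theta$'s and their mates. Theorem~\ref{thm:leftsharp} identifies the common localisation.
\end{proof}

Homotopy 4-types are the groupoids in $\Cat_4$ \cite[\S6.1]{GH}. So each homotopy 4-type is modelled by a 4-tas whose cells are weakly invertible.

\end{document}
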